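\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ddbar}{i\partial\bar{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\can}{{\rm can}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Collapsing K\"ahler-Ricci flows and the maximum principle]{On the collapsing of K\"ahler-Ricci flows via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a collapsing K\"ahler-Ricci flow on a manifold with semiample canonical bundle converges in the Gromov-Hausdorff topology to the metric completion of the twisted K\"ahler-Einstein metric on the base. The essential step, a sharp lower bound for distances, comes from the maximum principle for one linear parabolic equation. No assumption is made on the base or on the discriminant locus.
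\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Gromov-Hausdorff limit of a K\"ahler-Ricci flow that collapses a Calabi-Yau fibration in infinite time. We begin with the setup and the known results, and then explain the new argument.

\subsection{K\"ahler-Ricci flow}\label{setup}
Let $(M^m,\omega_M)$ be a compact connected K\"ahler manifold with $K_M$ semiample, whose Kodaira dimension $n$ satisfies $0<n<m$. For sufficiently divisible $\ell$, the sections of $\ell K_M$ give a surjective holomorphic map with connected fibers
$$f:M\to N\subset\mathbb{P}^k,$$
where $N^n$ is a normal projective variety. Put $\omega_N=\frac{1}{\ell}\omega_{\rm FS}|_N$. Let $D\subsetneq N$ be the closed subvariety made up of the singular points of $N$ and the critical values of $f$, and let $D^{(1)}$ be its divisorial part. We write
$$S=f^{-1}(D),\qquad N^\circ=N\backslash D,\qquad M^\circ=M\backslash S.$$
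Then $N^\circ$ is a connected manifold and $f:M^\circ\to N^\circ$ is a proper submersion.

The normalized K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\de}{\de t}\omega(t)=-\Ric(\omega(t))-\omega(t),\qquad\omega(0)=\omega_M,
\end{equation}
has a solution for all $t\geq0$, and we denote by $d_t$ the distance function of $(M,\omega(t))$. Song-Tian \cite{ST1,ST2} constructed a twisted K\"ahler-Einstein metric $\omega_\can$ on $N^\circ$, and Tosatti-Weinkove-Yang \cite{TWY} proved that $\omega(t)\to f^*\omega_\can$ locally uniformly on $M^\circ$. Let $d_\can$ be the Riemannian distance of $(N^\circ,\omega_\can)$, and let $(Z,d_Z)$ be its metric completion.

Song-Tian conjectured that $(M,d_t)$ converges to $(Z,d_Z)$. Jian-Song \cite{JS} obtained subsequential limits, each receiving a natural Lipschitz map from $Z$, and left open whether this map is an isometry. The difficulty is to exclude shortcuts through the region near $S$, where $\omega(t)$ is poorly understood. This was done by Song-Tian-Zhang \cite{STZ} for torus fibrations over curves, and since then in three ways in higher dimensions.

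Li-Tosatti \cite[Theorem 1.5]{LT} treated the case where $N$ is smooth and $D^{(1)}$ has simple normal crossings. They control Perelman's $\mathcal{L}$-geodesics near $S$ by the monotonicity of the reduced volume, and reroute them using the conical asymptotics of $\omega_\can$ from \cite{GTZ}. Lee-Tosatti-Zhang \cite{LTZ} extended this method to the general case, using a H\"older estimate for $d_\can$ and Sz\'ekelyhidi's theorem \cite{Sz} that $Z$ is an RCD space. Fong-Liu \cite{FL} then gave another proof, in which $1$-Lipschitz functions on $Z$ are lifted to almost $1$-Lipschitz functions on $M$. Their argument relies on the RCD property of $Z$ and on volume noncollapsing.

\subsection{Our result}
We give a simpler proof of the theorem of Li-Tosatti, which also covers its extension by Lee-Tosatti-Zhang.

\begin{thm}\label{main}
In the setup \ref{setup}, the space $(Z,d_Z)$ is compact, and $(M,\omega(t))$ converges to it in the Gromov-Hausdorff topology as $t\to\infty$.
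\end{thm}

When $N$ is smooth, $Z$ is homeomorphic to $N$ by \cite[Proposition 2.3]{STZ} (see \cite[Theorem 15]{Sz} for general $N$). This fact about $\omega_\can$ is quoted in the statement of \cite[Theorem 1.5]{LT}, and we quote it in the same way. Thus that theorem is the special case of Theorem \ref{main} where $N$ is smooth and $D^{(1)}$ has simple normal crossings. The homeomorphism plays no role in our proof.

To exclude shortcuts we lift Lipschitz functions from the base, as in \cite{FL}. What is new is the construction of the lift. Given a bounded $1$-Lipschitz function $\rho$ on $N^\circ$, we multiply it by a cutoff function $\chi$ that vanishes near $D$, and solve
$$\left(2\frac{\de}{\de t}-\Delta\right)u=\lambda\big(f^*(\chi\rho)-u\big)$$
on $M$, with $\lambda$ large. The cutoff creates an error term $|\nabla\chi|^2$ in the evolution of $|\nabla u|^2$, and this term need not be small. However, $\chi$ can be chosen so that
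$$|\nabla\chi|^2\leq\ve\Delta\chi+C\ve^2.$$
Adding a small multiple of $\chi$ to $|\nabla u|^2$ then cancels the error, and the maximum principle bounds $|\nabla u|$ on all of $M$. For this cancellation it matters that $\chi\rho$ enters as a source term, and not as an initial value.

This argument uses only the parabolic Schwarz Lemma and the local convergence of \cite{TWY}. It needs no $\mathcal{L}$-geodesics, heat kernel or Sobolev estimates, or RCD theory, and no information about $\omega_\can$ near $D$. Volume bounds enter only in the routine step showing that $M^\circ$ is uniformly dense in $M$, as they do in \cite{LT}.

Two of the ingredients are borrowed. The cancellation of the Ricci curvature in the evolution of $|\nabla u|^2$ is classical, and underlies the contraction results of McCann-Topping \cite{MT}. Our cutoff is built from $\log(-\psi)$ with $\psi$ quasi-psh, a function used for similar purposes in the complex Sobolev space of Dinh-Sibony \cite{DS} and Vigny \cite{Vi}. Cutoffs of small Dirichlet energy were applied to collapsing problems in \cite[\S 2]{STZ}, and the inequality above is a pointwise counterpart of their integral estimate.

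\section{Convergence of the flow}

\subsection{Review of known estimates}
We use four estimates for the flow, all of which were known before \cite{LT}. They are also collected, for possibly singular $N$, in \cite[\S 2.2]{LTZ}.

First, Song-Tian \cite[\S 2]{ST3} proved the parabolic Schwarz Lemma
\begin{equation}\label{schwarz}
f^*\omega_N\leq C\omega(t),
\end{equation}
and the volume form bounds
\begin{equation}\label{volform}
C^{-1}e^{-(m-n)t}\omega_M^m\leq\omega(t)^m\leq Ce^{-(m-n)t}\omega_M^m,
\end{equation}
both on $M\times[0,\infty)$.

Next, by \cite[Corollary 1.1]{JS} or \cite[Theorem 2.2]{GPSS}, there are $c,\alpha>0$ such that the $d_t$-balls satisfy
\begin{equation}\label{balls}
\Vol(B_t(x,r),\omega(t))\geq cr^\alpha\Vol(M,\omega(t)),
\end{equation}
for all $x\in M$, $0<r\leq1$ and $t\geq0$.

Lastly, by \cite[Theorem 1.2 and p.685]{TWY}, there is a smooth real $(1,1)$-form $\omega_{\rm SRF}$ on $M^\circ$, positive on the fibers of $f$, such that for every compact $K\subset M^\circ$
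\begin{equation}\label{twy}
\|\omega(t)-f^*\omega_\can-e^{-t}\omega_{\rm SRF}\|_{C^0(K,\omega(t))}\to0\quad\text{as }t\to\infty.
\end{equation}
In particular $\omega(t)\to f^*\omega_\can$ uniformly on $K$, with respect to $\omega_M$. Moreover $\omega_{\rm SRF}\geq-A_Kf^*\omega_\can$ on $K$ for some constant $A_K$, because $\omega_{\rm SRF}$ is positive on the kernel of $f^*\omega_\can$. So \eqref{twy} also gives, for every $\delta>0$,
\begin{equation}\label{sharp}
f^*\omega_\can\leq(1+\delta)\omega(t)\quad\text{on }K,\text{ for all large }t.
\end{equation}

\subsection{Reduction of Theorem \ref{main} to Proposition \ref{key}}
The main work lies in the following lower bound.

\begin{prop}\label{key}
For all $p,q\in M^\circ$,
$$\liminf_{t\to\infty}d_t(p,q)\geq d_\can(f(p),f(q)).$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
We show that distances converge on $M^\circ$, and that a fixed finite subset of $M^\circ$ approximates $M$ at all large times.

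\medskip
{\bf Claim 1.} For all $p,q\in M^\circ$ we have $d_t(p,q)\to d_\can(f(p),f(q))$.
\medskip

Let $\gamma$ be a smooth path in $N^\circ$ from $f(p)$ to $f(q)$. Since $f$ is a fiber bundle over $N^\circ$ with connected fibers, we can lift $\gamma$ to a path starting at $p$, and continue it inside the last fiber until it reaches $q$. By \eqref{twy}, the $\omega(t)$-length of this fixed path tends to the $\omega_\can$-length of $\gamma$. Taking the infimum over $\gamma$ gives $\limsup_{t\to\infty}d_t(p,q)\leq d_\can(f(p),f(q))$. Proposition \ref{key} is the opposite inequality.

\medskip
{\bf Claim 2.} For each $0<\delta\leq1$ there is a finite set $P\subset M^\circ$ which is $2\delta$-dense in $(M,d_t)$ for all large $t$.
\medskip

The set $S$ is closed and has measure zero. By \eqref{volform}, it therefore has an open neighborhood $U$ with
$$\Vol(U,\omega(t))<c\delta^\alpha\Vol(M,\omega(t))\quad\text{for all }t\geq0.$$
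By \eqref{balls}, no ball $B_t(x,\delta)$ is contained in $U$. So the compact set $K=M\backslash U\subset M^\circ$ is $\delta$-dense in $(M,d_t)$. On a compact neighborhood $K'\subset M^\circ$ of $K$, \eqref{twy} gives $\omega(t)\leq A^2\omega_M$ for some $A>0$ and all large $t$. Cover $K$ by finitely many $\omega_M$-balls contained in $K'$, of radius at most $\delta/A$, and let $P$ be the set of their centers. This proves Claim 2.

\medskip
By the two claims, every $x\in M^\circ$ satisfies
$$\min_{p\in P}d_\can(f(x),f(p))=\lim_{t\to\infty}\min_{p\in P}d_t(x,p)\leq2\delta.$$
Hence $f(P)$ is $2\delta$-dense in $Z$. As $\delta$ is arbitrary, the complete space $Z$ is totally bounded, and so compact. Comparing $M$ with $P$, then $P$ with $f(P)$, and then $f(P)$ with $Z$, we get for large $t$
$$d_{\rm GH}\big((M,d_t),(Z,d_Z)\big)\leq4\delta+\max_{p,q\in P}\big|d_t(p,q)-d_\can(f(p),f(q))\big|.$$
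The last term tends to zero by Claim 1, and the theorem follows.
\end{proof}

\subsection{The cutoff functions}
Let $g(t)$ be the Riemannian metric of $\omega(t)$, so that \eqref{krf} reads $\de_tg=-\Ric(g)-g$. Unless otherwise indicated, gradients, norms and the Laplacian $\Delta=2\tr_{\omega(t)}\ddbar$ are those of $g(t)$. A function on $N^\circ$ and its pullback to $M^\circ$ are denoted by the same letter. If it has compact support in $N^\circ$, we extend the pullback by zero to $M$.

\begin{lem}\label{cutoff}
There are a constant $C_0$, a smooth function $v\geq0$ on $N^\circ$, and for each $\ve>0$ a function $\chi\in C^\infty_c(N^\circ)$, such that $0\leq\chi\leq1$, $1-\chi\leq\ve v$, and
\begin{equation}\label{chi}
|\nabla\chi|^2\leq\ve\Delta\chi+C_0\ve^2\quad\text{on }M\times[0,\infty).
\end{equation}
\end{lem}

\begin{proof}
Choose homogeneous polynomials $P_1,\dots,P_r$ of the same degree $d$ whose common zero locus in $\mathbb{P}^k$ is $D$, and set
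$$\psi=\log\frac{\sum_j|P_j(z)|^2}{|z|^{2d}}.$$
After scaling the $P_j$ we have $\psi\leq-1$. The function $\psi$ tends to $-\infty$ at $D$. Away from $D$ it is smooth and satisfies $\ddbar\psi\geq-d\,\omega_{\rm FS}$. So \eqref{schwarz} gives a constant $C_0>0$ with $\Delta\psi\geq-C_0$ on $M^\circ\times[0,\infty)$. The function $v=\log(-\psi)\geq0$ then has compact sublevel sets in $N^\circ$, and
$$\Delta v=\frac{\Delta\psi}{\psi}-\frac{|\nabla\psi|^2}{\psi^2}\leq C_0-|\nabla v|^2.$$

Fix a smooth convex function $F:[0,\infty)\to[0,1]$ with $F(s)=1-s$ near $s=0$ and $F(s)=0$ for $s\geq2$. Then $-1\leq F'\leq0$ and $1-F(s)\leq s$. Define $\chi=F(\ve v)$, which has compact support in $N^\circ$ and satisfies $0\leq\chi\leq 1$ and $1-\chi\leq\ve v$. On $M^\circ$ we have
$$\Delta\chi=\ve F'\Delta v+\ve^2F''|\nabla v|^2\geq\ve|F'|\,|\nabla v|^2-C_0\ve,$$
and therefore
$$|\nabla\chi|^2=\ve^2|F'|^2|\nabla v|^2\leq\ve^2|F'|\,|\nabla v|^2\leq\ve\Delta\chi+C_0\ve^2.$$
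Near $S$ the inequality \eqref{chi} is trivial, since $\chi$ vanishes there.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Write $\Box=2\de_t-\Delta$. We need two standard facts about this operator. First, for any smooth function $u$, the flow equation and Bochner's formula give
\begin{align*}
2\de_t|\nabla u|^2&=2\Ric(\nabla u,\nabla u)+2|\nabla u|^2+4\langle\nabla u,\nabla\de_tu\rangle,\\
\Delta|\nabla u|^2&=2\Ric(\nabla u,\nabla u)+2|\nabla^2u|^2+2\langle\nabla u,\nabla\Delta u\rangle.
\end{align*}
Subtracting, we obtain
\begin{equation}\label{bochner}
\Box|\nabla u|^2\leq2|\nabla u|^2+2\langle\nabla u,\nabla\Box u\rangle.
\end{equation}
Second, if $w$ is smooth on $M\times[T,\infty)$, and $\mu>0$ and $B$ are constants, then
\begin{equation}\label{mp}
(\Box+\mu)w\leq B\quad\Longrightarrow\quad\limsup_{t\to\infty}\max_Mw(\cdot,t)\leq\frac{B}{\mu}.
\end{equation}
Indeed $\Box\big(e^{\mu t/2}(w-B/\mu)\big)\leq0$, so the maximum of $e^{\mu t/2}(w-B/\mu)$ over $M$ is nonincreasing in $t$.

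Now fix $p,q\in M^\circ$. It suffices to prove that
\begin{equation}\label{goal}
\rho(p)-\rho(q)\leq\liminf_{t\to\infty}d_t(p,q)
\end{equation}
for every bounded $\rho\in C^\infty(N^\circ)$ with $|\nabla\rho|_{\omega_\can}\leq1$. To see this, recall that on any Riemannian manifold, complete or not, and for any $\delta>0$, a $1$-Lipschitz function is uniformly within $\delta$ of a smooth $(1+\delta)$-Lipschitz function \cite{GW,AFLR}. We apply this on $N^\circ$ to
$$\min\{d_\can(\cdot,f(q)),\,d_\can(f(p),f(q))\},$$
and divide the result by $1+\delta$. This produces functions $\rho$ as above with $\rho(p)-\rho(q)$ arbitrarily close to $d_\can(f(p),f(q))$.

Fix such a $\rho$, and let $L=\sup|\rho|$. Fix also $\eta\in C^\infty_c(N^\circ)$ with $0\leq\eta\leq1$ and $\eta(p)=\eta(q)=1$. Let $\lambda\geq3$ be a parameter. Below, $C$ denotes constants which may depend on the flow, on $\rho$ and on $\eta$, but \emph{not on $\lambda$ or $t$}.

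Let $\chi$ be given by Lemma \ref{cutoff} with $\ve=\lambda^{-3}$, and put $h=\chi\rho$, a smooth function on $M$. By \eqref{sharp}, there is $T=T(\lambda)$ such that $|\nabla\rho|^2\leq1+\lambda^{-1}$ on the compact set $f^{-1}(\supp\chi)$ for $t\geq T$. Using \eqref{chi}, we get on $M\times[T,\infty)$
\begin{equation}\label{gradh}
\begin{split}
|\nabla h|^2&\leq(1+\lambda^{-1})\chi^2|\nabla\rho|^2+(1+\lambda)\rho^2|\nabla\chi|^2\\
&\leq(1+\lambda^{-1})^2+2\lambda L^2|\nabla\chi|^2\\
&\leq1+\frac{C}{\lambda}+\frac{2L^2}{\lambda^2}\Delta\chi.
\end{split}
\end{equation}
Let $u$ be the smooth solution on $M\times[T,\infty)$ of the linear equation
\begin{equation}\label{u}
\Box u=\lambda(h-u),\qquad u(\cdot,T)=0.
\end{equation}

\medskip
{\bf Claim 3.} For all large $t$ we have $|\nabla u|\leq1+C/\lambda$ on $M$.
\medskip

From \eqref{bochner}, \eqref{u} and $2\langle\nabla u,\nabla h\rangle\leq|\nabla u|^2+|\nabla h|^2$ we obtain
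$$(\Box+\lambda-2)|\nabla u|^2\leq\lambda|\nabla h|^2\leq\lambda+C+\frac{2L^2}{\lambda}\Delta\chi,$$
where the last step is \eqref{gradh}. Since $\chi$ does not depend on $t$ and $0\leq\chi\leq1$, we also have $(\Box+\lambda-2)\chi\leq\lambda-\Delta\chi$. The terms $\Delta\chi$ thus cancel in
$$(\Box+\lambda-2)\left(|\nabla u|^2+\frac{2L^2}{\lambda}\chi\right)\leq\lambda+C+2L^2.$$
As $\chi\geq0$, \eqref{mp} gives
$$\limsup_{t\to\infty}\max_M|\nabla u|^2\leq\frac{\lambda+C+2L^2}{\lambda-2},$$
which proves Claim 3.

\medskip
{\bf Claim 4.} For all large $t$ we have $|u(x,t)-\rho(x)|\leq C/\lambda$ at $x=p$ and $x=q$.
\medskip

We have $\chi-\eta=\chi(1-\eta)-\eta(1-\chi)$, and $\eta(1-\chi)\leq\lambda^{-3}\eta v\leq C\lambda^{-3}$. Hence
$$|h-\eta\rho|\leq L(1-\eta)+C\lambda^{-3}.$$
The functions $\eta$ and $\eta\rho$ are smooth, compactly supported in $N^\circ$ and independent of $\lambda$. Their complex Hessians therefore lie between $-C\omega_N$ and $C\omega_N$, and \eqref{schwarz} gives $|\Delta\eta|+|\Delta(\eta\rho)|\leq C$. It follows that the two functions
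$$w_\pm=\pm(u-\eta\rho)-L(1-\eta)$$
satisfy
$$(\Box+\lambda)w_\pm=\lambda\big(\pm(h-\eta\rho)-L(1-\eta)\big)\pm\Delta(\eta\rho)-L\Delta\eta\leq C.$$
By \eqref{mp}, $w_\pm\leq C/\lambda$ on $M$ for all large $t$. At $p$ and $q$ we have $w_\pm=\pm(u-\rho)$, which proves Claim 4.

\medskip
Combining Claims 3 and 4, for all large $t$ (depending on $\lambda$) we have
$$\rho(p)-\rho(q)\leq u(p,t)-u(q,t)+\frac{C}{\lambda}\leq\left(1+\frac{C}{\lambda}\right)d_t(p,q)+\frac{C}{\lambda}.$$
Taking the lower limit as $t\to\infty$, and then letting $\lambda\to\infty$, gives \eqref{goal}. This completes the proof of Proposition \ref{key}, and with it that of Theorem \ref{main}.\qed

\begin{rmk}
The proof of Proposition \ref{key} used only \eqref{schwarz}, \eqref{sharp} and the inequality \eqref{bochner}. The conclusion therefore also holds for any family of Ricci-flat K\"ahler metrics $\omega(t)$ on a fiber space over a projective base which satisfies \eqref{schwarz} and \eqref{sharp}. One replaces $\Box$ by $-\Delta$ and solves $-\Delta u=\lambda(h-u)$ separately for each $t$. Then \eqref{bochner} is Bochner's formula, and \eqref{mp} follows from the elliptic maximum principle.
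\end{rmk}

\end{document}
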